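# Global solutions for accretive phase change in finite-strain viscoelasticity, and their uniqueness in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiesa and Stefanelli coupled a second-grade Kelvin–Voigt solid to an eikonal equation for a growing phase. Their existence theorem covers time intervals so short that the phase cannot reach the boundary. We prove existence for all times, in every dimension and under weaker hypotheses. In the plane, for a uniformly convex second-gradient energy, we prove that the sharp-interface solution is unique and stable. We also show that all diffuse-interface solutions converge to it at an explicit rate. There is no smallness assumption, and fronts may merge and meet the boundary.

## 1. The problem and the results

### 1.1 The model

Let $U\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain. Let $\Gamma_D\subset\partial U$ be nonempty and relatively open. Fix $p>d$ and $q>pd/(p-d)$, and put
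$$X=\{z\in W^{2,p}(U;\mathbb R^d):z=0\text{ on }\Gamma_D\}.$$
We write $\|\cdot\|$ for the norm of $L^2(U)$.

The unknowns are the deformation $y(t)\in\mathrm{id}+X$, with gradient $F=\nabla y$, and the time of attachment $\theta:\overline U\to[0,\infty)$. The growing phase initially occupies a set $K$.

A *profile* $h$ is the right-continuous distribution function of a compactly supported probability measure $dh$ on $\mathbb R$. It has *width at most $\varepsilon$* if $dh$ is supported in $[-\varepsilon/2,\varepsilon/2]$. Width $0$ gives the sharp-interface profile $h_0=\mathbf 1_{[0,\infty)}$. The fraction of the growing phase is
$$\chi(t,x)=1-h(\theta(x)-t).$$
It is nondecreasing and left-continuous in $t$. The stored energy and the viscous form are
$$W(\chi,F)=\chi V^a(F)+(1-\chi)V^r(F)+V^J(F),$$
$$\mathbb A(\chi,F)[P,Q]=(P^\top F+F^\top P):\big(\chi\mathbb D^a+(1-\chi)\mathbb D^r\big)(F^\top F):(Q^\top F+F^\top Q).$$
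The dissipation potential of [1] is $\frac12\mathbb A[\dot F,\dot F]$. The equations are
$$\int_U\mathbb A(\chi,F)[\dot F,\nabla z]+\partial_FW(\chi,F):\nabla z+DH(\nabla^2y)\,\vdots\,\nabla^2z\,dx=\int_Uf(\theta-t,x)\cdot z\,dx,\tag{1}$$
$$|\nabla\theta|=n\ \text{ off }K,\qquad\theta=0\ \text{ on }K,\qquad n(x)=\frac1{\gamma(y,F)(\theta(x)\wedge T,x)}.\tag{2}$$

**Definition.** For $T<\infty$, a *solution* is a pair $(y,\theta)$ with the following properties.

- $y\in L^\infty(0,T;W^{2,p})\cap H^1(0,T;H^1)$, $y(t)\in\mathrm{id}+X$, $y(0)=y_0$, and $\det F>0$ on $[0,T]\times\overline U$.
- For a.e. $t$, equation (1) holds for all $z\in X$.
- $\theta\ge0$ is Lipschitz, vanishes on $K$, and solves (2) in the state-constrained viscosity sense of Soner [10]. That is, for $\varphi\in C^1(\mathbb R^d)$, we have $|\nabla\varphi|\le n$ at local maxima of $\theta-\varphi$ in $U\setminus K$. We have $|\nabla\varphi|\ge n$ at local minima, relative to $\overline U$, that lie in $\overline U\setminus K$.

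For $T=\infty$, the conditions on $y$ are imposed on every bounded interval.

The condition on $\partial U$ says that no front enters from outside. In [1] the viscosity inequalities are written for $-\theta$. We use the standard sign, which selects the first arrival time (Lemma 1).

### 1.2 Previous results

To my knowledge, the best result for this system is [1, Theorem 2.1]. It asserts existence when $K=\overline{\Omega_0}$ with $\Omega_0$ open, $\gamma$ is Lipschitz with $0<c_\gamma\le\gamma\le C_\gamma$, and
$$\Omega_0+B_{C_\gamma T}\Subset U.\tag{3}$$
It also assumes that $V^a-V^r\le C(1+|F|^p)$, that $DH$ is strongly $p$-monotone, and that $|DH(\mathsf Q)|\le C|\mathsf Q|^{p-1}$. The sharp-interface limit is obtained along subsequences, without a rate. The authors note that $y$ may be nonunique even when $\theta$ is given.

Existence for other accretion models is treated in [2,3,4]; the last of these has a constraining set. References [3,4] are quoted from memory and are not used below. For a single second-grade phase, [5,6] prove existence, and I know of no large-data uniqueness theorem for $d\ge2$. Stability for a one-dimensional model is proved in [7].

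For eikonal equations coupled to other problems, [8] proves uniqueness when the velocity is Lipschitz in space. The paper [9] treats a crystal growth model with less regular velocity; it proves existence and leaves uniqueness open.

### 1.3 New results

For $y\in\mathrm{id}+X$, put
$$\Phi(y)=\|y\|_{W^{2,p}}^p+\int_U(\det\nabla y)^{-q}dx$$
if $\det\nabla y>0$ a.e., and $\Phi(y)=\infty$ otherwise. Let $S_M=\{\Phi\le M\}$. Our standing assumptions are as follows.

- **(A1)** $V^a,V^r,V^J\in C^1(GL_+(d);[0,\infty))$ satisfy $V^a,V^r\ge c|F|^p-C$, $V^J\ge c(\det F)^{-q}$, and
$$V^a-V^r\le C\big(1+|F|^p+(\det F)^{-q_*}\big),\qquad q_*=\frac{q(p-d)-pd}{p-d+d^2}>0.$$
- **(A2)** $H\ge0$ is convex and $C^1$, with $c|\mathsf Q|^p-C\le H(\mathsf Q)\le C(1+|\mathsf Q|^p)$.
- **(A3)** $\mathbb D^a,\mathbb D^r$ are continuous, symmetric, and uniformly positive definite on symmetric matrices.
- **(A4)** $f\in W^{1,\infty}(\mathbb R;L^2(U;\mathbb R^d))$ and $\Phi(y_0)<\infty$.
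- **(A5)** $\gamma:\mathbb R^d\times GL_+(d)\to[c_\gamma,\infty)$ is continuous, with $c_\gamma>0$. The set $K\subset\overline U$ is nonempty and compact.

All of these follow from the hypotheses of [1].

Any two points $x,x'\in\overline U$ are joined in $\overline U$ by a curve of length at most $C_U|x-x'|$. Put $\Theta=C_U\operatorname{diam}(U)/c_\gamma$.

**Theorem A (global existence).** *Assume (A1)–(A5). For every profile and every $T\in(0,\infty]$ there is a solution. Every solution satisfies $\theta\le\Theta$, and $|\nabla\theta|=n$ a.e. in $U\setminus K$.*

Thus (3) is removed, and the evolution continues through the conversion of the whole body. The other hypotheses are weaker too:

- The seed $K$ may be a point or may meet $\partial U$.
- The rate $\gamma$ need not be Lipschitz or bounded.
- Convexity of $H$ replaces strong monotonicity.
- The difference $V^a-V^r$ may tend to $+\infty$ as $\det F\to0$. This happens when the growing phase has the stiffer logarithmic volumetric energy.

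For uniqueness we add three assumptions.

- **(B1)** The functions $\partial_FV^a,\partial_FV^r,\partial_FV^J,\mathbb D^a,\mathbb D^r,\gamma$ are locally Lipschitz, and
$$(DH(\mathsf Q)-DH(\mathsf Q'))\,\vdots\,(\mathsf Q-\mathsf Q')\ge c|\mathsf Q-\mathsf Q'|^2.$$
- **(B2)** $|f(\sigma,x)-f(\sigma',x)|\le C|\sigma\wedge0-\sigma'\wedge0|$. In particular, the load does not depend on the future of the front.
- **(B3)** $\partial K$ lies in a finite union of compact Lipschitz graphs, each in its own orthonormal coordinates.

For example, $H(\mathsf Q)=|\mathsf Q|^p+|\mathsf Q|^2$ is allowed, and $K$ may be a finite union of points, segments and closed Lipschitz domains.

**Theorem B (uniqueness, stability and rate).** *Let $d=2$ and $T<\infty$. Assume (A1)–(A5) and (B1)–(B3).*

*(i) The sharp-interface problem has exactly one solution $(y,\theta)$, and*
$$\operatorname*{ess\,sup}_{0<t<T}\,t\|\dot F(t)\|^2+\int_0^Tt\|\dot F\|_{H^1}^2dt<\infty.\tag{4}$$
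*The same holds for every Lipschitz profile with $h=1$ on $[0,\infty)$. In both cases uniqueness also holds for $T=\infty$.*

*(ii) Let $(\tilde y,\tilde\theta)$ be any solution with a profile of width at most $\varepsilon\ge0$ and initial value $\tilde y_0\in S_{M_0}$. Denote its distance from the sharp-interface solution by*
$$\mathrm{err}=\max_{[0,T]}\|y-\tilde y\|_{H^1}+\|\theta\wedge T-\tilde\theta\wedge T\|_\infty.$$
*For each $\beta\in(0,1)$ there is $C$, depending only on $\beta$, $M_0$ and the data of $(y,\theta)$, such that*
$$\mathrm{err}\le C\big(\|y_0-\tilde y_0\|_{H^1}+\sqrt\varepsilon\big)^\beta.$$

*(iii) Suppose also that $\tilde y_0=y_0$ and*
$$\Big|\int_UDH(\nabla^2y_0)\,\vdots\,\nabla^2z\,dx\Big|\le C\|z\|_{H^1}\qquad(z\in X).\tag{P}$$
*Then $\mathrm{err}\le C\varepsilon\exp\big(C\sqrt{\log(1/\varepsilon)}\big)$ for $0<\varepsilon\le1$.*

Condition (P) holds if $y_0$ is an elastic equilibrium, or if $y_0=\mathrm{id}$ and $DH(0)=0$.

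**Scope.** Theorem B does not cover $d\ge3$. Nor does it cover degenerate energies such as $|\mathsf Q|^p$. The bound $|DH|\le C|\mathsf Q|^{p-1}$ of [1] forces degeneracy at the origin, so Theorem B uses the larger class (A2). The diffuse profiles of [1] look up to $\varepsilon/2$ into the future. For them we prove (ii) and (iii), but not uniqueness.

**Method.** The proof in [1] passes to a subsequence in an alternating iteration. This does not by itself identify the limits of consecutive iterates, so we use a simultaneous fixed point instead. Uniqueness rests on three estimates: a trace inequality on fronts up to the boundary (Lemma 3), a comparison of fronts using only time regularity of the speed (Lemma 4), and the bound (4). They are combined in a logarithmic Gronwall argument in the spirit of Yudovich.

## 2. Preliminaries

Unless stated otherwise, $T<\infty$.

### 2.1 Deformations

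We need a quantitative form of the Healey–Krömer bound [11]:
$$\|\nabla y\|_\infty^p+\|1/\det\nabla y\|_\infty^{q_*}\le C(1+\Phi(y)).\tag{5}$$
To prove it, put $m=1+\Phi(y)<\infty$, $J=\det\nabla y$, $J_0=\min J$ and $\alpha_0=1-d/p$. Morrey's inequality bounds the first term and gives $\|J\|_{C^{0,\alpha_0}}\le C_1m^{d/p}$. Integrating $J^{-q}$ near a minimum point gives
$$m\ge cr^d\big(J_0+C_1m^{d/p}r^{\alpha_0}\big)^{-q}\qquad(0<r\le1).$$
Since $\alpha_0q>d$, this forces $J_0>0$. The choice $r^{\alpha_0}=J_0/(C_1m^{d/p})$ yields $J_0^{-(q-d/\alpha_0)}\le Cm^{1+d^2/(p-d)}$, which proves (5).

In particular, for $y\in S_M$ the values of $(y,\nabla y)$ lie in a fixed compact subset of $\mathbb R^d\times GL_+(d)$. The map $\Phi:\mathrm{id}+X\to[0,\infty]$ is continuous: it is lower semicontinuous by Fatou's lemma, and continuous where finite by (5).

Let $Y$ be the closure of $X$ in $H^1$. The Korn inequality of Neff and Pompe ([12]; for uniformity on $S_M$ see [6, §3]) states that
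$$\|z\|_{H^1}\le C_M\|\nabla z^\top\nabla y+\nabla y^\top\nabla z\|\qquad(y\in S_M,\ z\in Y).$$
Hence, for measurable $\chi$ with values in $[0,1]$,
$$c_M\|z\|_{H^1}^2\le\int_U\mathbb A(\chi,\nabla y)[\nabla z,\nabla z]\,dx\le C_M\|\nabla z\|^2.\tag{6}$$

By interpolation, a bound for $y$ in $L^\infty(0,T;W^{2,p})\cap H^1(0,T;H^1)$ bounds $(y,F)$ in $C^{0,\alpha}([0,T]\times\overline U)$. Here $\alpha=\alpha(p,d)\in(0,1)$ is fixed from now on.

We choose the representative of $f$ that is locally absolutely continuous in $\sigma$ for a.e. $x$. Then $\sup_{-T\le\sigma\le\Theta}|f(\sigma,\cdot)|\in L^2(U)$.

### 2.2 The eikonal equation

For positive $n\in C(\overline U)$, let $\mathcal D[n](x)$ be the infimum of $\int_\xi n\,ds$ over rectifiable curves $\xi$ in $\overline U$ from $x$ to $K$.

This function is $(C_U\max n)$-Lipschitz and positive off $K$. Its change along any curve is at most the integral of $n$ along that curve. Since $\mathcal D[n]\le\max(n/n')\,\mathcal D[n']$, the map $\mathcal D$ is continuous for uniform convergence.

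The infimum is attained, by the Arzelà–Ascoli theorem and lower semicontinuity. So from each $x\notin K$ starts a *backward ray*: a curve $\xi$ to $K$, parametrized by arclength, with
$$\mathcal D[n](\xi(\tau))=\mathcal D[n](x)-\int_0^\tau n(\xi(s))\,ds.\tag{7}$$

The next lemma is classical; we include the proof.

**Lemma 1.** *The function $\mathcal D[n]$ is the only Lipschitz state-constrained viscosity solution of $|\nabla\theta|=n$ off $K$ that vanishes on $K$. It satisfies $|\nabla\mathcal D[n]|=n$ a.e. in $U\setminus K$.*

*Proof.* Comparison along short segments gives the subsolution inequality. Letting $\tau\to0$ in (7) gives the supersolution inequality on $\overline U\setminus K$. Both inequalities hold for the gradient at interior points of differentiability.

Let $u,v$ be two solutions. Then $|\nabla u|\le n$ a.e. in $U$, because $\nabla u=0$ a.e. on $K$. Since $U$ is Lipschitz, there is a smooth vector field $b$ with $B_{c\tau}(x+\tau b(x))\subset U$ for all $x\in\overline U$ and small $\tau>0$. With a standard mollifier $\varrho$ and $\kappa\in(0,1)$, put
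$$\varphi=(1-\kappa)\,(u*\varrho_{c\tau/2})\circ(\mathrm{id}+\tau b).$$
For small $\tau$, this function is smooth near $\overline U$ and satisfies $|\nabla\varphi|<n$ on $\overline U$. Hence the minimum of $v-\varphi$ over $\overline U$ is attained on $K$. Letting $\tau\to0$ and then $\kappa\to0$ gives $u\le v$. By symmetry, $u=v$. ∎

Thus (2) is equivalent to $\theta=\mathcal D[n]$. This proves the last sentence of Theorem A.

### 2.3 The energy estimate

Put $\mathcal H(y)=\int_UH(\nabla^2y)\,dx$, and define $\ell\in L^2(0,T;Y^*)$ by
$$\langle\ell(t),z\rangle=\int_Uf(\theta-t,x)\cdot z-\partial_FW(\chi,F):\nabla z-\mathbb A(\chi,F)[\dot F,\nabla z]\,dx.$$
Every solution satisfies
$$\mathcal H(y(t))-\mathcal H(y_0)=\int_0^t\langle\ell,\dot y\rangle\,ds\qquad\text{for all }t.\tag{8}$$
Indeed, $\phi(u)=\mathcal H(\mathrm{id}+u)$, extended by $+\infty$ on $Y\setminus X$, is convex and lower semicontinuous on the Hilbert space $Y$. For $u=y-\mathrm{id}$, equation (1) gives $\ell\in\partial\phi(u)$ a.e. The chain rule [13, Lemme 3.3] states that, for such $u\in H^1(0,T;Y)$ and $\ell\in L^2(0,T;Y^*)$, the function $\phi(u)$ is absolutely continuous on $[0,T]$ with derivative $\langle\ell,\dot u\rangle$.

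As in [1], we apply Gronwall's lemma with respect to the converted volume.

**Lemma 2.** *Let $h$ be a profile, $\theta\in C(\overline U;[0,\Theta])$ and $T'\le T$. Suppose that on $[0,T']$ the function $y$ satisfies (8) and the first condition in the definition of a solution. Then*
$$\sup_{[0,T']}\Phi(y)+\int_0^{T'}\|\dot y\|_{H^1}^2dt\le M.$$
*The constant $M$ is independent of $h,\theta,T'$. It depends on $y_0$ only through an upper bound for $\Phi(y_0)$.*

*Proof.* Let $\mathcal E(t)=1+\mathcal H(y(t))+\int_UW(\chi(t),F(t))\,dx$, so that $\Phi(y(t))\le C\mathcal E(t)$. For a.e. $x$, the function $F(\cdot,x)$ is absolutely continuous. The Stieltjes product rule and (8) give
$$\mathcal E(t)+\int_0^t\!\!\int_U\mathbb A[\dot F,\dot F]=\mathcal E(0)+\int_0^t\!\!\int_Uf\cdot\dot y+\int_U\int_{[0,t)}(V^a-V^r)(F(s,x))\,d_s\chi(s,x)\,dx.$$
By (A1) and (5), the last term is at most $C\int_{[0,t)}\mathcal E\,dm$, where $m(s)=\int_U\chi(s,x)\,dx$. The measure $dm$ has mass at most $|U|$.

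Integrate the load term by parts in time and use $\|y\|_\infty\le C\mathcal E^{1/p}$. This bounds it by $C+\frac12\mathcal E(t)+C\int_0^tg\,\mathcal E\,ds$, where
$$g(s)=\int_U|\partial_\sigma f(\theta(x)-s,x)|\,dx,\qquad\int_0^Tg\,ds\le\int_{-T}^\Theta\|\partial_\sigma f\|_{L^1}d\sigma.$$

We use Gronwall's lemma for measures [14, Appendix 5]: a bounded nonnegative Borel function with $u(t)\le A+\int_{[0,t)}u\,d\mu$ satisfies $u(t)\le Ae^{\mu([0,t))}$. It bounds $\mathcal E$, and hence the dissipation. Inequality (6) completes the proof. ∎

## 3. Proof of Theorem A

Choose increasing finite-dimensional subspaces $X_N$ with dense union in $X$. Use the smooth profiles $h_N=h*\varrho_{1/N}$.

**Step 1: approximate solutions.** Take $M$ from Lemma 2. Let $\zeta:[0,\infty]\to[0,1]$ be continuous, equal to $1$ on $[0,M+1]$ and to $0$ on $[M+2,\infty]$. Let $\hat\gamma\ge c_\gamma$ be a bounded continuous function on $\mathbb R^d\times\mathbb R^{d\times d}$ that agrees with $\gamma$ at all values $(y(x),\nabla y(x))$ with $y\in S_M$.

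Consider $(u,\theta)$ in the closed convex set
$$\mathcal C=C([0,T];X_N)\times C(\overline U;[0,\Theta]).$$
Put $y=y_0+u$ and $\chi=1-h_N(\theta-t)$. If $\Phi(y(t))<\infty$, then by (6) there is a unique $v(t)\in X_N$ such that (1), with $\nabla v(t)$ in place of $\dot F$, holds for all $z\in X_N$. Otherwise put $v(t)=0$. Define
$$\hat u(t)=\int_0^t\zeta(\Phi(y(s)))\,v(s)\,ds,\qquad\hat\theta=\mathcal D\Big[\frac1{\hat\gamma(y,F)(\theta(\cdot)\wedge T,\cdot)}\Big].$$

The integrand is a bounded continuous function of $(s,u(s),\theta)$. So $(u,\theta)\mapsto(\hat u,\hat\theta)$ maps $\mathcal C$ continuously into itself. Its image is bounded and equi-Lipschitz, hence relatively compact. Schauder's theorem gives a fixed point $(y_N-y_0,\theta_N)$.

Let $[0,T']$ be the largest initial interval on which $\Phi(y_N)\le M+1$. There $\zeta=1$, so (1) holds for all $z\in X_N$. Testing with $\dot y_N$ gives (8), and Lemma 2 gives $\Phi(y_N)\le M$ on $[0,T']$. By continuity, $T'=T$.

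Thus both truncations are inactive. The pair $(y_N,\theta_N)$ solves (2), solves (1) for $z\in X_N$, and obeys the bound of Lemma 2.

**Step 2: the limit.** Along a subsequence, $y_N\to y$ weakly\* in $L^\infty(0,T;W^{2,p})$ and weakly in $H^1(0,T;H^1)$. We may also assume that $(y_N,F_N,\theta_N)\to(y,F,\theta)$ uniformly. Then $y(t)\in S_M$, and (2) holds by continuity of $\mathcal D$.

We have $\chi_N(t,x)\to\chi(t,x)$ whenever $h$ is continuous at $\theta(x)-t$. For each $x$ this excludes only countably many $t$. So the coefficients $\mathbb A$ and $\partial_FW$ converge boundedly a.e., and the loads converge in $L^2$. It follows that $\ell_N\rightharpoonup\ell$ in $L^2(0,T;Y^*)$.

Assumption (A2) implies $|DH(\mathsf Q)|\le C(1+|\mathsf Q|^{p-1})$. We may therefore assume $DH(\nabla^2y_N)\rightharpoonup\Xi$ in $L^{p'}((0,T)\times U)$. By density,
$$\int_U\Xi\,\vdots\,\nabla^2z\,dx=\langle\ell,z\rangle\qquad\text{for a.e. }t\text{ and all }z\in X.$$
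Test the approximate equation with $y_N-y_0$, which converges strongly in $L^2(0,T;Y)$. This gives
$$\iint DH(\nabla^2y_N)\,\vdots\,\nabla^2(y_N-y_0)\to\int_0^T\langle\ell,y-y_0\rangle\,dt=\iint\Xi\,\vdots\,\nabla^2(y-y_0).$$
Monotonicity of $DH$ now yields $\iint(\Xi-DH(\mathsf Q))\,\vdots\,(\nabla^2y-\mathsf Q)\ge0$ for all $\mathsf Q\in L^p$. Taking $\mathsf Q=\nabla^2y\pm\tau\mathsf Q'$ and letting $\tau\to0$ gives $\Xi=DH(\nabla^2y)$; this is Minty's argument. Hence (1) holds.

For $T=\infty$, take solutions on $[0,j]$ for $j\in\mathbb N$. Lemma 2 bounds them uniformly on each fixed interval. Apply Step 2, with $X$ in place of $X_N$, along a diagonal subsequence. ∎

## 4. Two estimates for fronts

From now on $d=2$ and (B1)–(B3) hold. For solutions and for the approximations of Section 3, the function $n$ in (2) satisfies
$$n\ge c>0,\qquad\|n\|_{C^{0,\alpha}(\overline U)}\le C.\tag{9}$$
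By Lemma 2, these constants are independent of the profile and of $N$. We write $\mathscr H^1$ for length measure and put
$$\Lambda(v)=\|v\|^{1/2}\|v\|_{H^1}^{3/2}.$$

**Lemma 3 (traces on fronts).** *Let $n$ satisfy (9), and let $\theta=\mathcal D[n]$. There is a function $k\ge0$, supported in $[0,\Theta]$, such that*
$$\int_{\{\theta=s\}\cap U}|v|^2d\mathscr H^1\le k(s)\Lambda(v)\qquad\big(s>0,\ v\in H^1(U)\cap C(\overline U)\big).\tag{10}$$
*For each $m<\infty$, the norm $\|k\|_{L^m}$ is bounded uniformly over all such $n$. Moreover, for bounded Borel $g\ge0$ and $v\in H^1(U)$,*
$$\int_{U\setminus K}g(\theta)|v|^2dx\le C\Lambda(v)\int gk\,ds.\tag{11}$$

Step 1 below adapts the interior cone argument of [8,9]. Steps 2 and 3 deal with the boundary and the seed.

*Proof.* **Step 1.** We claim that
$$\mathscr H^1(\{\theta=s\}\cap B_r(x_0))\le Cr\qquad\text{if }B_{3r}(x_0)\subset U\setminus K.\tag{12}$$
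By covering, it suffices to treat $r\le r_0$ for a small constant $r_0$.

Let $x,x'\in\Gamma:=\{\theta=s\}\cap B_r(x_0)$, and let $\xi$ be a backward ray from $x$. Suppose $\tau>0$ and $|x'-x|\le\tau\le2r$. By (7),
$$\int_0^\tau n(\xi)=\theta(x')-\theta(\xi(\tau)).$$
The right side is at most the integral of $n$ over the segment from $\xi(\tau)$ to $x'$. Both curves lie in $\overline B_\tau(x)$, so (9) gives
$$|x'-\xi(\tau)|\ge\tau(1-C\tau^\alpha).\tag{13}$$

Put $e_\tau=(\xi(\tau)-x)/\tau$. Taking $x'=x$ shows that $1-C\tau^\alpha\le|e_\tau|\le1$. The vector $e_\tau$ is the average of $e_{\tau/2}$ and a vector of length at most $1$. By the parallelogram law,
$$|e_\tau-e_{\tau/2}|^2\le1-|e_\tau|^2\le C\tau^\alpha.$$
Summing, we get $|e_\tau-e_{2r}|\le Cr^{\alpha/2}$ for all $\tau\in\{2r,r,r/2,\dots\}$.

For $x'\ne x$, choose such a $\tau$ with $\tau/2<|x'-x|\le\tau$. Squaring (13) gives
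$$e_\tau\cdot(x'-x)\le\frac{|x'-x|^2}{2\tau}+C\tau^{1+\alpha}\le\big(\tfrac12+Cr^\alpha\big)|x'-x|.$$
If $r_0$ is small, the unit vector $\nu(x)=e_{2r}/|e_{2r}|$ therefore satisfies $\nu(x)\cdot(x'-x)\le\frac35|x'-x|$ for all $x'\in\Gamma$.

Split $\Gamma$ into a bounded number of pieces, on each of which $\nu$ is within $1/10$ of a fixed unit vector $\nu_i$. For $x,x'$ in the same piece, exchanging their roles gives $|\nu_i\cdot(x'-x)|\le\frac7{10}|x'-x|$. The projection of this piece onto $\nu_i^\perp$ thus has a $2$-Lipschitz inverse. This proves (12).

**Step 2.** Let $\Sigma=\partial U\cup\partial K$ and $r_j=2^{-j}\operatorname{diam}U$ for $j\ge0$. The sets
$$A_j=\{x\in U\setminus K:r_j/2<\operatorname{dist}(x,\Sigma)\le r_j\}$$
partition $U\setminus K$. Let $\pi_{j,s}$ be the restriction of $\mathscr H^1$ to $\{\theta=s\}\cap A_j$. We claim that, uniformly in $j$ and $s$,
$$\pi_{j,s}(B_\rho)\le C\rho\qquad\text{for every disc }B_\rho.\tag{14}$$

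If $\rho\le r_j/12$ and $x_0\in B_\rho\cap A_j$, apply (12) to $B_{2\rho}(x_0)$. If $\rho>r_j/12$, then $A_j\cap B_\rho$ is covered by $C\rho/r_j$ discs of radius $r_j/12$, because $\Sigma$ lies in finitely many Lipschitz graphs. This proves (14). The same covering gives $|A_j|\le C2^{-j}$.

Let $P_j(s)$ be the total mass of $\pi_{j,s}$. Then $P_j\le C$ by (14), and the coarea formula gives
$$\int P_j\,ds=\int_{A_j}|\nabla\theta|\,dx\le C2^{-j}.$$
Hence $\|P_j^{1/2}\|_{L^m}\le C2^{-j/m}$ for $2\le m<\infty$.

**Step 3.** The Meyers–Ziemer theorem [15] states that a measure $\pi$ on $\mathbb R^2$ satisfying (14) obeys $\int|u|\,d\pi\le C\|\nabla u\|_{L^1}$ for all $u\in C_c\cap W^{1,1}(\mathbb R^2)$. Apply it to an extension of $|v|^4$. With the Gagliardo–Nirenberg inequality, we get
$$\int|v|^4d\pi_{j,s}\le C\|v\|_{L^6}^3\|v\|_{H^1}\le C\Lambda(v)^2.$$
By Cauchy–Schwarz and summation over $j$, (10) holds with $k=C\sum_jP_j^{1/2}$. Inequality (11) follows from the coarea formula, the bound $|\nabla\theta|\ge c$ a.e. off $K$, and density. ∎

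**Lemma 4 (comparison of fronts).** *Let $\mu_1,\mu_2:[0,T]\times\overline U\to[c,C]$ be continuous. Suppose $\theta_i=\mathcal D[n_i]$ with $n_i(x)=\mu_i(\theta_i(x)\wedge T,x)$. Let $0<\eta\le T$, and suppose that an integrable $a\ge0$ satisfies*
$$\|\mu_1(t)-\mu_1(s)\|_\infty\le C\eta+\int_s^ta\qquad(\eta\le s\le t\le T).$$
*Then $\delta(t)=\|\theta_1\wedge t-\theta_2\wedge t\|_\infty$ satisfies*
$$\delta(t)\le C'\eta+C'\int_\eta^t\big(\|\mu_1-\mu_2\|_\infty+a\delta\big)ds\qquad(\eta\le t\le T),$$
*where $C'$ depends only on $c,C,T$.*

*Proof.* Both $\delta$ and $\psi(t)=t-\delta(t)$ are nondecreasing and $1$-Lipschitz, and both vanish at $0$.

Fix $t\in(0,T)$ at which $\delta'(t)$ exists and is positive. Then $\delta(t)>0$. Let $x$ realize $\delta(t)$, and order the indices so that $\theta_i(x)<\theta_j(x)$. In particular $x\notin K$. Let $\xi$ be a backward ray of $\theta_i$ from $x$.

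If $\theta_j(x)<t$, then $\delta$ is constant on $[\theta_j(x),t]$, which contradicts $\delta'(t)>0$. If $\theta_j(x)>t$, then for small $\tau$ the point $\xi(\tau)$ gives a value larger than $\delta(t)$. Hence $\theta_j(x)=t$ and $\theta_i(x)=\psi(t)$.

Put $t_\tau=t-\int_0^\tau n_j(\xi)$. Then $t_\tau\le\theta_j(\xi(\tau))$, so $\delta(t_\tau)\ge t_\tau-\theta_i(\xi(\tau))$. By (7), this reads
$$\psi(t_\tau)\le\psi(t)-\int_0^\tau n_i(\xi).$$
Letting $\tau\to0$ gives $\psi'(t)\ge n_i(x)/n_j(x)$. Therefore
$$\delta'=1-\psi'\le\psi'\Big(\frac{n_j(x)}{n_i(x)}-1\Big)\le C\psi'\,|\mu_j(t,x)-\mu_i(\psi(t),x)|.$$
Write $g=\|\mu_1-\mu_2\|_\infty$. For either order of the indices, and for a.e. $t$, we obtain
$$\delta'(t)\le C\Big(g(t)+\psi'(t)g(\psi(t))+\psi'(t)\|\mu_1(t)-\mu_1(\psi(t))\|_\infty\Big).$$

Integrate from $0$ to $t$. After a change of variables, the first two terms contribute at most $C\int_0^tg\le C\eta+C\int_\eta^tg$. In the third term, the set $\{\psi<\eta\}$ contributes at most $C\eta$. By Fubini's theorem, the rest is bounded by a constant times
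$$\eta+\int_\eta^ta(r)\int_{\{s\in[r,t]:\,\psi(s)\le r\}}\psi'(s)\,ds\,dr.$$
The inner integral is at most $r-\psi(r)=\delta(r)$. ∎

## 5. Regularity in time

**Lemma 5.** *For every profile, the solution constructed in Section 3 satisfies (4). Under (P) it satisfies $\dot F\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.*

*Proof.* We work with the approximations and drop the index $N$. All constants are independent of $N$. Here $y$ is $C^1$ in time with values in $y_0+X_N$, and $\dot\chi=h'(\theta-t)\ge0$ is continuous.

The coefficients $\mathbb A(t)=\mathbb A(\chi,F)$ and $\partial_FW(\chi,F)$ are Lipschitz in time, with derivatives bounded pointwise by $C(\dot\chi+|\dot F|)$. The load has a bounded time derivative by (B2). Put
$$e(t)=\int_U\mathbb A[\dot F,\dot F]\,dx.$$
This function is continuous and comparable to $\|\dot F\|^2$, and $\int_0^Te\le C$.

Subtract (1) at time $t$ from (1) at time $t+\tau$, divide by $\tau$, and test with $z=(y(t+\tau)-y(t))/\tau$. The term with $DH$ is at least $c\|\nabla^2z\|^2$. With $Q=\nabla z$, the viscous term equals
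$$\frac12\frac d{dt}\int_U\mathbb A(t+\tau)[Q,Q]-\frac12\int_U\dot{\mathbb A}(t+\tau)[Q,Q]+\int_U\frac{\mathbb A(t+\tau)-\mathbb A(t)}\tau[\dot F(t),Q].$$
As $\tau\to0$, we have $z\to\dot y$ in $X_N$, locally uniformly in time. So, in the sense of distributions,
$$e'+c\|\dot F\|_{H^1}^2\le C(1+e)+C\|\dot F\|_{L^3}^3+C\int_Uh'(\theta-t)(1+|\dot F|)^2dx.$$

In the plane, $\|\dot F\|_{L^3}^3\le Ce\|\dot F\|_{H^1}$. The part of the last integral over $K$ is at most $Ch'(-t)(1+e)$. By (11), the rest is at most $C\bar k(t)\Lambda(1+|\dot F|)$, where
$$\bar k(t)=\int h'(s-t)k(s)\,ds,\qquad\|\bar k\|_{L^4}\le\|k\|_{L^4}\le C.$$
Young's inequality gives
$$e'+c\|\dot F\|_{H^1}^2\le g\,(1+e),\qquad g=C\big(1+e+h'(-t)+\bar k^4\big),\qquad\int_0^Tg\le C.\tag{15}$$
Consequently
$$(te)'+ct\|\dot F\|_{H^1}^2\le e+Tg+g\,te.$$
Gronwall's lemma gives (4), uniformly in $N$.

Under (P), testing the equation at $t=0$ with $\dot y(0)$ gives $e(0)\le C$. Gronwall's lemma then applies directly to (15). Both bounds pass to the limit by weak lower semicontinuity. ∎

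## 6. Proof of Theorem B

Let $(y,\theta)$ be the sharp-interface solution of Lemma 5, and let $(\tilde y,\tilde\theta)$ be any solution as in (ii). No extra regularity is assumed for $\tilde y$. Put
$$w=y-\tilde y,\qquad G=\nabla w,\qquad\delta(t)=\|\theta\wedge t-\tilde\theta\wedge t\|_\infty.$$
Choose any $\eta>0$ with
$$\varepsilon+\|y_0-\tilde y_0\|_{H^1}^2\le\eta\le\min(T,1/3),$$
and put $L=\log(1/\eta)\ge1$. If no such $\eta$ exists, the estimates follow from Lemma 2. All constants below are independent of $\eta$.

**Step 1: the fronts.** We use the Brezis–Gallouet–Wainger inequality [16] in the form
$$\|v\|_\infty\le CL^{1/2}\|v\|_{H^1}+C\eta\|v\|_{C^{0,\alpha}}.$$
It follows by averaging $v$ over $U\cap B_r(x)$ with $r=\eta^{1/\alpha}$, and using $\|v\|_{L^m}\le C\sqrt m\|v\|_{H^1}$ with $m=2L$.

Let $\mu_1=1/\gamma(y,F)$ and $\mu_2=1/\gamma(\tilde y,\tilde F)$. Apply the inequality to $G(t)$ and to $F(t)-F(s)$. Since $\|z\|_\infty\le C\|\nabla z\|_\infty$ on $X$, we get
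$$\|\mu_1(t)-\mu_2(t)\|_\infty\le C\eta+CL^{1/2}\|G(t)\|_{H^1},$$
$$\|\mu_1(t)-\mu_1(s)\|_\infty\le C\eta+CL^{1/2}\int_s^t\|\dot F\|_{H^1}\qquad(\eta\le s\le t).$$
Lemma 4 gives, with $C\ge1$ and for $t\ge\eta$,
$$\delta(t)\le\Delta(t):=C\eta+CL^{1/2}\int_\eta^t\big(\|G\|_{H^1}+\|\dot F\|_{H^1}\delta\big)ds.\tag{16}$$

**Step 2: the phase fractions.** Let $k,\tilde k$ be given by Lemma 3 for $\theta,\tilde\theta$. Let $k^*$ be the Hardy–Littlewood maximal function of $k+\tilde k$, and put $\bar k(t)=\int\tilde k(t+\sigma)\,d\tilde h(\sigma)$. Both functions are bounded in $L^m$ for every $1<m<\infty$.

Let $t\ge\eta$. On $K$ we have $\chi=\tilde\chi=1$. Elsewhere, $\chi\ne\tilde\chi$ can occur in two ways.

- If $\theta<t$, then $\tilde\theta\ge t-\eta$, and hence $\theta\ge t-\eta-\delta(t)$.
- If $\theta\ge t$, then $t-\delta(t)\le\tilde\theta\le t+\eta$.

In either case, $\theta$ or $\tilde\theta$ is within $2\Delta(t)$ of $t$. By (11),
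$$\int_U|\chi-\tilde\chi||v|^2dx\le C\Delta(t)k^*(t)\Lambda(v).\tag{17}$$

Next, $\tilde\chi(t,x)=\int\mathbf 1_{\{\tilde\theta(x)-\sigma<t\}}\,d\tilde h(\sigma)$. For $\eta\le s<t$, the coarea formula and (10) give
$$\begin{aligned}\int_U\int_{[s,t)}|G(r,x)|^2d_r\tilde\chi\,dx&=\int\!\!\int_{\{s\le\tilde\theta-\sigma<t\}}|G(\tilde\theta(x)-\sigma,x)|^2dx\,d\tilde h(\sigma)\\&\le C\int_s^t\bar k(r)\Lambda(G(r))\,dr.\end{aligned}\tag{18}$$
Here $G$ is continuous, and the sets of integration avoid $K$ because $s+\sigma\ge\eta/2$.

**Step 3: the deformations.** Put $\tilde{\mathbb A}=\mathbb A(\tilde\chi,\tilde F)$ and
$$E(t)=\int_U\tilde{\mathbb A}[G,G]\,dx.$$
By (6), $E$ is comparable to $\|w\|_{H^1}^2$. Apply the Stieltjes product rule for a.e. $x$ and use (18). This shows that $E$ is absolutely continuous on $[\eta,T]$, with
$$E'\le2\int_U\tilde{\mathbb A}[\dot G,G]+C\int_U|\dot{\tilde F}||G|^2+C\bar k\Lambda(G).$$

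Subtract the two equations (1) and test with $w(t)\in X$. Write the viscous difference as
$$\tilde{\mathbb A}[\dot G,G]+\big(\mathbb A(\chi,F)-\tilde{\mathbb A}\big)[\dot F,G].$$
In this way the jump of the viscosity multiplies the regular rate $\dot F$. By (B1) and (B2),
$$\int_U\tilde{\mathbb A}[\dot G,G]+c\|\nabla G\|^2\le C\int_U\big(|G|+|\chi-\tilde\chi|\big)(1+|\dot F|)|G|+C\delta\|G\|.$$

Ladyzhenskaya's inequality gives
$$\int_U(|\dot F|+|\dot{\tilde F}|)|G|^2\le C(\|\dot F\|+\|\dot{\tilde F}\|)\,\|G\|\,\|G\|_{H^1}.$$
Cauchy–Schwarz and (17) give
$$\int_U|\chi-\tilde\chi|(1+|\dot F|)|G|\le C\Delta\,k^*\Lambda(1+|\dot F|)^{1/2}\|G\|_{H^1}.$$
Combining these estimates with Young's inequality, we obtain
$$E'+c\|G\|_{H^1}^2\le a_0E+b\Delta^2,\tag{19}$$
where
$$a_0=C\big(1+\|\dot F\|^2+\|\dot{\tilde F}\|^2+\bar k^4\big),\qquad b=C(1+k^*)^2\Lambda(1+|\dot F|).$$
By Lemmas 2 and 3, $\int_0^Ta_0\le C$.

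Put $\omega=7/8$ for parts (i) and (ii), and $\omega=0$ for part (iii). Then
$$\int_0^Tt^\omega b\,dt\le C.\tag{20}$$
Indeed, (4) implies $t\Lambda(1+|\dot F|)\in L^{4/3}(0,T)$. Also $t^{-1/8}\in L^6$, and $(1+k^*)^2$ is bounded in $L^{12}$. Hölder's inequality gives (20). Under (P), the function $\Lambda(1+|\dot F|)$ itself lies in $L^{4/3}$, and (20) holds with $\omega=0$.

**Step 4: Gronwall's lemma.** On $[\eta,T]$ define
$$Z=E+L^{-1/2}t^{-\omega}\Delta^2.$$
The weight $t^{-\omega}$ is nonincreasing. By (16), the derivative of the second summand is therefore at most
$$Ct^{-\omega}\Delta\big(\|G\|_{H^1}+\|\dot F\|_{H^1}\Delta\big)\le c\|G\|_{H^1}^2+C\big(t^{-2\omega}+t^{-\omega}\|\dot F\|_{H^1}\big)\Delta^2,$$
with $c$ as in (19). Since $\Delta^2\le L^{1/2}t^\omega Z$, adding (19) gives
$$Z'\le\Big(a_0+CL^{1/2}\big(t^\omega b+t^{-\omega}+\|\dot F\|_{H^1}\big)\Big)Z.$$
Integrate this inequality, using (20) and $\Delta(\eta)=C\eta$. The result is
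$$\mathrm{err}^2\le C\Big(\max_{[0,\eta]}\|w\|_{H^1}^2+\eta^{2-\omega}\Big)\exp\Big(CL^{1/2}\Big(1+\int_\eta^T\|\dot F\|_{H^1}dt\Big)\Big).\tag{21}$$

**Proof of (ii).** By Lemma 2 and Cauchy–Schwarz, $\|w(t)\|_{H^1}^2\le C\eta$ for $t\le\eta$. For fixed $\tau\in(0,T)$ and $\eta<\tau$,
$$\int_\eta^T\|\dot F\|_{H^1}dt\le\Big(\log\frac\tau\eta\Big)^{1/2}\Big(\int_0^\tau t\|\dot F\|_{H^1}^2dt\Big)^{1/2}+\int_\tau^T\|\dot F\|_{H^1}dt.$$
By (4), the integral over $(0,\tau)$ is arbitrarily small when $\tau$ is small. Hence the left side is $o(L^{1/2})$ as $\eta\to0$. The exponential in (21) is thus $e^{o(L)}$, and
$$\mathrm{err}^2\le C_\beta\,\eta^\beta\qquad\text{for every }\beta\in(0,1).$$
Letting $\eta$ decrease to $\varepsilon+\|y_0-\tilde y_0\|_{H^1}^2$ proves (ii).

**Proof of (i).** Taking $\varepsilon=0$ and $\tilde y_0=y_0$ gives $y=\tilde y$ and $\theta\wedge T=\tilde\theta\wedge T$. The functions $n$ in (2) then agree, so $\theta=\tilde\theta$ by Lemma 1. The bound (4) is Lemma 5.

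Now let $h=\tilde h$ be Lipschitz and equal to $1$ on $[0,\infty)$, and take $(y,\theta)$ from Lemma 5 for this profile. Then $|\chi-\tilde\chi|\le C\delta(t)$ and $|\partial_t\tilde\chi|\le C$. So (17) and (18) hold with $k^*=\bar k=1$, and the rest of the proof is unchanged.

A solution with $T=\infty$ restricts to a solution on $[0,T']$ for every $T'\ge\Theta$. This gives uniqueness for $T=\infty$.

**Proof of (iii).** Take $\eta=\varepsilon$, and let $I=\int_0^\eta\|\dot{\tilde y}\|_{H^1}dt$. Convexity and (P) give $\mathcal H(\tilde y(\eta))-\mathcal H(y_0)\ge-CI$. By (8) and (6),
$$\frac{I^2}\eta\le\int_0^\eta\|\dot{\tilde y}\|_{H^1}^2dt\le CI,$$
so $I\le C\eta$. The same bound holds for $y$. Hence $\|w\|_{H^1}\le C\eta$ on $[0,\eta]$.

By Lemma 5, $\int_0^T\|\dot F\|_{H^1}dt<\infty$. Inequality (21) with $\omega=0$ now gives $\mathrm{err}^2\le C\varepsilon^2\exp(CL^{1/2})$. ∎
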